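\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\sm{\setminus}

\title[Parabolic equations of variable order]{Regularity for solutions of non local parabolic equations of variable order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove interior H\"older estimates for linear, non symmetric, integro differential parabolic equations whose kernel and order $\s(x)\in[\s_0,2]$ depend in an arbitrary way on the space variable. We also show that the estimates are false when the order depends on time, even if it is continuous or has an arbitrarily small time derivative. The positive result comes from a general principle. For a time homogeneous Markov process that can move in every direction and has polynomial bounds on its exit times, the elliptic H\"older estimate implies the parabolic one. This requires no symmetry, no reference measure and no space time scaling.
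\end{abstract}

\maketitle

\section{Introduction}

Consider a particle that moves by jumps, with generator
\begin{align}\label{gen}
Lu(x)=\int_{\R^n}\big(u(x+y)-u(x)-\nabla u(x)\cdot y\,1_{B_1}(y)\big)K(x,y)dy+b(x)\cdot\nabla u(x).
\end{align}
If $K$ is comparable to $|y|^{-n-\s}$ and the drift does not dominate, the particle needs a time of order $r^\s$ to cross a ball of radius $r$. In a heterogeneous medium the order $\s$ may change from one place to another. The model equation is
\begin{align}\label{model}
u_t+(-\Delta)^{\s/2}u=0,\qquad \s=\s(x)\ \text{ or }\ \s=\s(t,x),
\end{align}
where at each point one evaluates the fractional Laplacian of the order given at that point. We ask whether bounded solutions are H\"older continuous, with an estimate that does not depend on the regularity of the order.

For constant order there is a well developed theory with rough kernels. Caffarelli and Silvestre \cite{CS} proved elliptic estimates that are uniform as $\s\to2$. Chang Lara and D\'avila extended them to non symmetric kernels in \cite{CD1}, which is our starting point. Parabolic counterparts, containing the estimate of Krylov and Safonov \cite{KS} as a limit, are in \cite{CD2}, \cite{CD3} and \cite{SS}; see also \cite{KSS} for integrable kernels. For variable order, bounded away from two, the elliptic estimate is due to Bass and Kassmann \cite{BK} and to Silvestre \cite{S}, and in \cite{S} the order needs no continuity. The corresponding parabolic question is one of the open problems collected in \cite{W}. The results we know for \eqref{model}, such as \cite{Ko} and \cite{CCW}, assume enough continuity to freeze the order.

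The difference between the two problems is the following. An elliptic equation can be multiplied by any positive function, so the factor $r^{\s(x)}$ produced by a dilation does no harm. In a parabolic equation this factor stays in front of $u_t$. There is then no family of cylinders adapted to the equation on which to iterate a decay of oscillation.

We show that the answer depends on whether the equation is autonomous. If the coefficients depend only on $x$, the estimate holds for non symmetric kernels and for orders that vary arbitrarily in $[\s_0,2]$. The equation may even be of second order on one set and non local on its complement. If the order depends on $t$, a smooth solution of \eqref{model} can develop a discontinuity. This is unrelated to the elliptic counterexample of \cite{BBCK}, where the order depends on the direction of the jump.

Our proof deduces the parabolic estimate from the elliptic one. Implications of this type are known for symmetric processes with a space time scaling, see \cite{HS}, \cite{GT} and \cite{CKW}. Here we have neither, and we use a different idea. If the resolvent is large at a high imaginary frequency, then some function of the position of the particle works as an accurate clock. The elliptic estimate lets the particle return to places where the clock shows an earlier reading, which can only happen after a long wait. Thus the particle must often get trapped, and a counting argument shows that it cannot get trapped that often.

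Section \ref{Pre} contains the definitions and Section \ref{SR} the statements. In Section \ref{PE} we adapt known arguments to get the elliptic estimate uniformly up to order two. Section \ref{RE} is the heart of the matter and proves the resolvent estimate. In Section \ref{Ho} we derive the parabolic regularity from it. The counterexamples are built in Section \ref{CE}.

\section{Preliminaries}\label{Pre}

We write $Q_r=(-r,0]\times B_r$ and $\|\cdot\|$ for the supremum norm. H\"older norms in $(t,x)$ refer to the Euclidean distance.

\subsection{Operators of a given order.}
Fix $\s_0\in(0,2)$ and $0<\lambda\le\Lambda$. For $\s\in[\s_0,2)$, let $\cL(\s)$ be the family of operators \eqref{gen}, with $K$ and $b$ independent of $x$, such that
\begin{gather}
\label{ker}(2-\s)\frac{\lambda\,1_{B_1}(y)}{|y|^{n+\s}}\le K(y)\le(2-\s)\frac{\Lambda}{|y|^{n+\s}},\\
\label{drift}\Big|b-\int_{B_1\sm B_r}yK(y)dy\Big|\le\Lambda r^{1-\s}\quad\text{for every }r\in(0,1].
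\end{gather}
The kernel need not be even. Condition \eqref{drift}, of the kind used in \cite{CD3}, says that the drift seen at scale $r$ is at most critical. Let $\cL(2)$ consist of the operators $a_{ij}\partial_{ij}+b\cdot\nabla$ with constant coefficients, $\lambda I\le(a_{ij})\le\Lambda I$ and $|b|\le\Lambda$. We set
\[
\cL=\bigcup_{\s_0\le\s\le2}\cL(\s).
\]
For suitable $\lambda$ and $\Lambda$, this family contains $-(-\Delta)^{\s/2}$ for all $\s\in[\s_0,2]$. After a fixed dilation it also contains the operators with non negative kernels considered in the regularity theorems of \cite{CD1}. Note that $\int\min(1,|y|^2)K(y)dy\le C$ and $\|L\varphi\|\le C\|\varphi\|_{C^2}$, uniformly in $L\in\cL$.

\subsection{Extremal operators and scaling.}
If $u$ is bounded and continuous in $\R^n$, and $C^2$ near $x$, we define
\[
\cM^-u(x)=\inf_{L\in\cL}Lu(x),\qquad\cM^+u(x)=\sup_{L\in\cL}Lu(x).
\]
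Whenever we write an inequality for $\cM^\pm u$ we assume this regularity.

Given $L\in\cL(\s)$ and $r\in(0,1]$, there is $L^r\in\cL(\s)$ such that
\begin{align}\label{scal}
L^r[u(r\,\cdot)](x)=r^\s(Lu)(rx).
\end{align}
For $\s<2$ its kernel is $r^{n+\s}K(ry)$ and its drift is $r^{\s-1}(b-\int_{B_1\sm B_r}yK)$. Hence, if $F\ge0$ is a constant and $\cM^-u\le F$ in $B_r$, then $\cM^-[u(r\,\cdot)]\le r^{\s_0}F$ in $B_1$.

\subsection{Solutions.}
A function is called classical in a cylinder $I\times\Omega$ if it is bounded and continuous in $I\times\R^n$, and $u_t$, $D_xu$, $D_x^2u$ are continuous in $I\times\Omega$. An autonomous operator of variable order is any choice of $L_x\in\cL$ for each $x$. It acts by
\[
Lu(t,x)=\big(L_xu(t,\cdot)\big)(x).
\]
We assume nothing about the map $x\mapsto L_x$.

\subsection{Markov processes.}
By a Markov process we mean a time homogeneous process $X$ in $\R^n$ with infinite lifetime and a Borel transition function, whose paths are right continuous with left limits, and which is strong Markov for a right continuous filtration. We use the notation
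\begin{gather*}
P_tf(x)=\E_xf(X_t),\qquad R_\mu f=\int_0^\infty e^{-\mu t}P_tf\,dt,\\
\tau(x,r)=\inf\{t\ge0:|X_t-x|>r\}.
\end{gather*}

\section{Statement of Results}\label{SR}

Our first theorem is the a priori estimate for variable order.

\begin{theorem}\label{main}
Let $L$ be an autonomous operator of variable order. There are $\alpha,C>0$, depending only on $n,\s_0,\lambda,\Lambda$, such that the following holds.
\begin{enumerate}
\item[(i)] If $u$ is classical and $|u_t-Lu|\le F$ in $Q_1$, then
\[
\|u\|_{C^\alpha(Q_{1/2})}\le C\big(\|u\|_{L^\infty((-1,0]\times\R^n)}+F\big).
\]
\item[(ii)] If $u$ is classical and $u_t=Lu$ in $(0,1]\times\R^n$, then
\[
|u_t(t,x)|\le Ct^{-1}\log^{10}(e/t)\|u\|.
\]
\end{enumerate}
\end{theorem}

The independence of $t$ cannot be replaced by continuity of the order, nor by a small Lipschitz constant in time.

\begin{theorem}\label{counter}
Let $0<\kappa<\min(2,n)$ and $\e>0$. There is $r>0$ for which the following holds, with all the orders in $(\kappa-\e,\kappa+\e)\cap(0,2)$.
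\begin{enumerate}
\item[(i)] There are $\s\in C(\bar Q_r)$ and a bounded function $u$, smooth in $[-r,0)\times\R^n$, which solves \eqref{model} in $(-r,0)\times B_r$ and satisfies
\[
\lim_{t\to0^-}u(t,0)=1,\qquad\lim_{t\to0^-}u(t,x)<0\quad\text{for }0<|x|<r.
\]
\item[(ii)] There are Borel orders $\s_j$ with $\|\partial_t\s_j\|\to0$, uniformly bounded smooth solutions $u_j$ of the corresponding equations \eqref{model} in $Q_{r/2}$, and points $x_j\to0$, such that $u_j(0,0)-u_j(0,x_j)\ge1/2$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} is a consequence of a result in which kernels play no role. Given $\gamma\in(0,1]$, $C_0\ge1$ and a function $p:(0,1)\to(0,1)$, we consider the following hypotheses on a Markov process. They are required for all $x\in\R^n$ and $r\in(0,1/4]$.
\begin{enumerate}
\item[(H1)] If $g$ is Borel, $|g|\le1$ and $|z-x|\le r$, then
\[
|\E_zg(X_{\tau(x,r)})-\E_xg(X_{\tau(x,r)})|\le C_0(|z-x|/r)^\gamma.
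\]
\item[(H2)] If $\e\in(0,1)$ and $|z-x|\le r/2$, then
\[
\P_z\big(X\text{ visits }B_{\e r}(x)\text{ before }\tau(x,r)\big)\ge p(\e).
\]
\item[(H3)] For all $z\in\R^n$ and $t\in(0,1]$,
\[
\E_z\tau(x,r)\le C_0r^\gamma,\qquad\P_x(\tau(x,r)\le t)\le C_0t^\gamma r^{-1/\gamma}.
\]
\end{enumerate}
H1 is the elliptic H\"older estimate, and H2 usually follows from a radial barrier. Neither of them sees how fast the process runs. H3 only places the exit times between two unrelated powers of $r$.

\begin{theorem}\label{general}
Let $X$ be a Markov process satisfying H1, H2 and H3. There is $C$, depending only on $\gamma,C_0,p$, such that the following holds.
\begin{enumerate}
\item[(i)] For every bounded Borel $g$, $t\in(0,1]$ and $h>0$,
\begin{align}
\label{time}\|P_{t+h}g-P_tg\|&\le Cht^{-1}\log^{10}(e/t)\|g\|,\\
\label{space}|P_tg(x)-P_tg(z)|&\le Ct^{-2}|x-z|^{\gamma/2}\|g\|.
\end{align}
\item[(ii)] Let $u$ be bounded and Borel in $(-1,0]\times\R^n$. Suppose that for $x\in B_{1/2}$, $-3/4\le t-s\le t\le0$ and $T=\min(s,\tau(x,1/4))$,
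\begin{align}\label{dynkin}
|u(t,x)-\E_xu(t-T,X_T)|\le Fs.
\end{align}
Then $\|u\|_{C^\alpha(Q_{1/2})}\le C(\|u\|+F)$ with $\alpha=\gamma^2/8$.
\end{enumerate}
\end{theorem}

Inequality \eqref{dynkin} is the integrated form of $|u_t-Lu|\le F$. Hypothesis H2 cannot be dropped, since uniform motion on the line satisfies H1 and H3 and regularizes nothing. There are also increasing pure jump processes whose position tells the time, see \cite{Su}.

Theorem \ref{general} gives information about second order equations too.

\begin{corollary}\label{weight}
Let $a_{ij}(x)$ and $m(x)>0$ be smooth in $B_1$, with $\lambda I\le(a_{ij})\le\Lambda I$ and $\int_{B_1}(m^n+m^{-\e})\le A$ for some $\e>0$. If $u$ is a classical solution of $m\,u_t=a_{ij}\partial_{ij}u$ in $Q_1$, then
\[
\|u\|_{C^\alpha(Q_{1/2})}\le C\|u\|_{L^\infty(Q_1)},
\]
where $\alpha$ and $C$ depend only on $n,\lambda,\Lambda,\e,A$.
\end{corollary}

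No doubling condition is imposed on the weight. In comparison, the Krylov--Safonov theory of \cite{CFP} allows time dependent $a_{ij}$ and gives a Harnack inequality, but asks for a Muckenhoupt weight with small mean oscillation.

\section{Point Estimate}\label{PE}

In this section we prove the elliptic estimate for the whole family $\cL$. The argument is that of \cite{CS} and \cite{CD1}, written with the sliding paraboloids of \cite{Sa}, as in \cite{SS}. We include it to check that the order is used only one point at a time. Universal constants here depend on $n,\s_0,\lambda,\Lambda$.

\begin{lemma}\label{barrier}
For each $\e\in(0,1)$ there is $\nu\ge3$ such that $\Phi(x)=(1-|x|^2)_+^\nu$ satisfies $\cM^-\Phi\ge\Phi$ in $\R^n\sm B_\e$.
\end{lemma}

\begin{proof}
If $|x|\ge1$, then $\Phi$ attains its minimum, zero, at $x$ and the inequality is clear. Let $\e\le|x|<1$. For $1\le A\le\nu$ put $r=A(1-|x|^2)/\nu$, $\xi=-2Ax$ and
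\[
\Psi(y)=\frac{\Phi(x+ry)}{\Phi(x)}=\Big(1+\frac{\xi\cdot y-Ar|y|^2}{\nu}\Big)_+^\nu.
\]
For fixed $A$, we have $\Psi-e^{\xi\cdot y}\to0$ in $C^2(\bar B_1)$ as $\nu\to\infty$, uniformly in $x$. By \eqref{ker},
\[
\int_{B_1}(e^{\xi\cdot y}-1-\xi\cdot y)K(y)dy\ge(2-\s)\lambda\int_{B_1}\frac{\cosh(\xi\cdot y)-1}{|y|^{n+\s}}dy\ge c|\xi|^2.
\]
Outside $B_1$ we use that $\Psi\ge0$. We obtain $L\Psi(0)\ge c|\xi|^2-\Lambda|\xi|-C-o(1)$ uniformly in $L\in\cL$, the case $\s=2$ being immediate. Since $|\xi|\ge2A\e$, we can choose $A$ and then $\nu$ so that this is at least one. By \eqref{scal}, $L\Phi(x)\ge r^{-\s}\Phi(x)\ge\Phi(x)$.
\end{proof}

\begin{lemma}\label{abp}
There are universal $M>1$ and $\mu\in(0,1)$ such that, if $u\ge0$ in $\R^n$, $u(0)\le1$ and $\cM^-u\le1$ in $B_1$, then $|\{u\le M\}\cap B_1|\ge\mu|B_1|$.
\end{lemma}

\begin{proof}
For $z\in B_{1/8}$, let $P_z(x)=c_z-64|x-z|^2$ be the highest paraboloid of this form below $u$, and let $x_z$ be a contact point. Then $c_z\le2$, and $P_z(x_z)\ge0$ gives $x_z\in B_{1/2}$. Put $\psi_z=u-P_z\ge0$. We claim that for some $r_z\in(0,1/2]$,
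\begin{align}\label{ring}
\int_{B_{r_z}(x_z)}\psi_z\le Cr_z^{n+2}.
\end{align}
Choose $\s$ and $L\in\cL(\s)$ with $Lu(x_z)\le2$. If $\s=2$, then $0\le D^2\psi_z(x_z)\le CI$ and any small radius works. If $\s<2$, we write $u=P_z+\psi_z$ in $B_1(x_z)$ and use $u\ge0$ outside, to get
\[
(2-\s)\int_{B_1}\frac{\psi_z(x_z+y)}{|y|^{n+\s}}dy\le C.
\]
By Fubini's theorem,
\[
\int_0^{1/2}\Big(r^{-n-2}\int_{B_r(x_z)}\psi_z\Big)(2-\s)r^{1-\s}dr\le C.
\]
The weight $(2-\s)r^{1-\s}$ has mass at least $1/4$, and \eqref{ring} follows.

Suppose that $x_{z'}\in B_{r_z/2}(x_z)$. The affine function $P_{z'}-P_z$ has slope $128|z-z'|$, lies below $\psi_z$ and is non negative at $x_{z'}$. Integrating its positive part over $B_{r_z/2}(x_{z'})$ and using \eqref{ring}, we find $|z-z'|\le Cr_z$.

By Vitali's lemma there is a disjoint family of balls $B_{r_{z_i}/10}(x_{z_i})$ whose dilations by five cover all the points $x_z$. The balls $B_{Cr_{z_i}}(z_i)$ then cover $B_{1/8}$, so $\sum r_{z_i}^n\ge c$. Since $u\le2+\psi_{z_i}$, the average of $u$ over each ball of the family is universally bounded. Thus $u\le M$ in half of each of them.
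\end{proof}

\begin{lemma}\label{point}
There is a universal $\theta\in(0,1)$ such that, if $u\ge0$ in $\R^n$, $\cM^-u\le\theta$ in $B_{1/2}$ and $u\ge1/2$ in at least half of $B_{1/4}$, then $u\ge\theta$ in $B_{1/4}$.
\end{lemma}

\begin{proof}
Let $\mu_1=2^{-n}\mu$ and $M_1=AM$, with $A\ge1$ large. Suppose that $v\ge0$ and $\cM^-v\le1$ in $B_{2r}(x)$, where $r\le1/2$. We first show that
\begin{align}\label{grow}
|\{v>M_1\}\cap B_r(x)|>(1-\mu_1)|B_r|\quad\Longrightarrow\quad v>1\text{ in }B_r(x).
\end{align}
By scaling we may take $x=0$ and $r=1/2$. Lemma \ref{abp}, applied to $v/A$ in balls of radius $1/4$, gives $v>A$ in $\bar B_{1/4}$. Let $\Phi$ be the barrier for $\e=1/4$. If the maximum of $A\Phi-v$ were larger than one, it would be attained in $B_1\sm\bar B_{1/4}$, and there $\cM^-v\ge A\Phi>1$. Hence $v\ge A\Phi-1$, which proves \eqref{grow} for $A$ large.

We use the growing ink spots lemma \cite[Lemma 2.1]{IS}. Let $E\subset E'$ be open subsets of a ball $B$ with $|E|\le(1-\mu_1)|B|$. If every ball $B'\subset B$ with $|E\cap B'|>(1-\mu_1)|B'|$ is contained in $E'$, then $|E|\le(1-c_n\mu_1)|E'|$.

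If $u<\theta$ somewhere in $B_{1/4}$, this lemma and \eqref{grow} apply to the sets $\{u>\theta M_1^k\}\cap B_{1/4}$, $k\ge0$. Their measures are therefore at most $(1-c_n\mu_1)^k|B_{1/4}|$. For $\theta$ small this contradicts the hypothesis.
\end{proof}

\begin{theorem}\label{elliptic}
There are universal $\gamma,C>0$ such that, if $\cM^-u\le F$ and $\cM^+u\ge-F$ in $B_1$, with $F\geq0$, then $|u(x)-u(0)|\le C|x|^\gamma(\|u\|+F)$.
\end{theorem}

\begin{proof}
We may assume that $|u|\le1/2$ and $F\le\theta/2$. We construct nested intervals $I_k$ of length $4^{-\gamma k}$ containing $u(B_{4^{-k}})$. For $k\le0$ we center them at zero. Given $I_k$ with $k\ge0$, let $v(x)=4^{\gamma k}(u(4^{-k}x)-\min I_k)$. Both $v$ and $1-v$ are non negative in $B_1$, and at least $1-|4x|^\gamma$ outside. One of them, say $v$, is at least $1/2$ in half of $B_{1/4}$. In $B_{1/2}$,
\[
\cM^-v^+\le\cM^-v+\cM^+v^-\le\frac\theta2+C\int_{\R^n\sm B_1}\frac{|4y|^\gamma-1}{|y|^{n+\s_0}}dy\le\theta,
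\]
provided $\gamma<\s_0$ is small. By Lemma \ref{point}, $\theta\le v\le1$ in $B_{1/4}$. This gives $I_{k+1}$ if also $4^{-\gamma}\ge1-\theta$.
\end{proof}

\section{Resolvent Estimate}\label{RE}

In this section $X$ is any Markov process satisfying H1, H2 and H3. Universal constants now depend on $\gamma,C_0,p$.

\begin{lemma}\label{feller}
For $\mu\ge1$ and $f$ bounded and Borel,
\begin{align}\label{reshol}
|R_\mu f(x)-R_\mu f(z)|\le C|x-z|^{\gamma/2}\|f\|.
\end{align}
Moreover, $P_t$ is a strongly continuous contraction semigroup on the space $BUC$ of bounded, uniformly continuous, complex valued functions.
\end{lemma}

\begin{proof}
Let $w=R_\mu f$ and $\tau=\tau(x,r)$. By the strong Markov property,
\[
w(z)=\E_z\int_0^\tau e^{-\mu t}f(X_t)dt+\E_ze^{-\mu\tau}w(X_\tau).
\]
Thus $|w(z)-\E_zw(X_\tau)|\le2\|f\|\E_z\tau$. For $|x-z|\le1/16$ we get \eqref{reshol} from H1 and H3 with $r=|x-z|^{1/2}$. For larger distances it is trivial.

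If $f\in BUC$, then H3 gives $\|P_tf-f\|\to0$ as $t\to0$. So $\mu R_\mu f\to f$ uniformly as $\mu\to\infty$, and $P_tf=\lim\mu R_\mu P_tf$ belongs to $BUC$.
\end{proof}

For the rest of the section $L$ is the generator of this semigroup. Our goal is the following.

\begin{theorem}\label{resolvent}
There is a universal $\eta_0$ such that, for real $\eta$ with $|\eta|\ge\eta_0$ and $w$ in the domain of $L$,
\[
\|Lw-i\eta w\|\ge\frac{|\eta|}{\log^5|\eta|}\|w\|.
\]
\end{theorem}

We need two lemmas. The first one assigns to any function a median at each scale, in such a way that the process can reach both sides of it.

\begin{lemma}\label{median}
There is a universal $q\in(0,1)$ with the following property. Let $\phi:\R^n\to\R$ be Borel, $x\in\R^n$ and $r\le2^{-7}$. There are a number $m$ and a stopping time $S$ such that each of the two sets
\[
A^\pm=\{y\in\bar B_{6r}(x):\pm(\phi(y)-m)\ge0\}
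\]
satisfies
\[
\P_z\big(S<\tau(x,32r),\ X_S\in A^\pm\big)\ge q\quad\text{for every }z\in\bar B_{16r}(x).
\]
\end{lemma}

\begin{proof}
Let $Z=X_{\tau(x,r)}$, $p_0=p(1/4)/4$ and $x'=x+2re_1$. By H2, with $\P_x$ probability at least $4p_0$ the process visits $B_r(x')$ before it leaves $\bar B_{4r}(x')$. In that case $Z\in\bar B_{6r}(x)$. Let $m$ be a median of $\phi(Z)$ under $\P_x$, conditioned on $Z\in\bar B_{6r}(x)$. Then $\P_x(Z\in A^\pm)\ge2p_0$. By H1 there is a universal $\e_0\in(0,1)$ such that $\P_y(Z\in A^\pm)\ge p_0$ for all $y\in\bar B_{\e_0r}(x)$.

Let $S$ be the first exit from $\bar B_r(x)$ after the first entrance in $B_{\e_0r}(x)$. By H2 in the ball of radius $32r$ and the strong Markov property, the lemma holds with $q=p_0\,p(\e_0/32)$.
\end{proof}

The second lemma says that the process seldom makes a quick move and then stays for a long time within a comparable distance.

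\begin{lemma}\label{count}
Let $r\le2^{-7}$, $s>0$, let $N\ge2$ be an integer, and let
\[
E=\{\tau(X_0,r/2)\le s,\ \tau(X_0,32r)>Ns\}.
\]
There is a universal $C$ such that, for every $x$,
\[
\sum_{j=0}^{N-1}\E_x\big[\P_{X_{js}}(E)\big]\le C\log N.
\]
\end{lemma}

\begin{proof}
Let $S_0=0$, and let $S_{i+1}$ be the first exit from $\bar B_{r/8}(X_{S_i})$ after $S_i$. We claim that
\begin{align}\label{tail}
\P_z\big(S_k<\tau(z,32r)\big)\le Ce^{-ck}\quad\text{for all }z\text{ and }k.
\end{align}
Put $\rho=r/32$. Starting from any point $y$, apply H2 in $B_\rho(y+\rho e_1/2)$ with $\e=1/4$. With probability at least $p(1/4)$ the process makes a step in which its first coordinate gains at least $\rho/4$, along a piece of path of diameter at most $2\rho<r/8$. The closed time interval of such a step contains at most one of the $S_i$. After $k_0=2^{14}$ consecutive steps the displacement exceeds $64r$. So, with probability at least $p(1/4)^{k_0}$, the process leaves any closed ball of radius $32r$ containing its starting point before time $S_{k_0}$. The strong Markov property at the times $S_{ik_0}$ gives \eqref{tail}.

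Let $\mathcal N$ be the number of indices $j<N$ for which $E$ occurs for the path shifted by $js$. The sum in the statement is $\E_x\mathcal N$. Suppose that $\mathcal N\ge k\geq1$, let $j_0$ be the first such index, and start the sequence $S_i$ at time $j_0s$. For each index $j$ that is counted, the path has diameter at least $r/2$ on $[js,(j+1)s]$. Hence $(js,(j+1)s]$ contains one of the $S_i$, and $S_k\le Ns$. On the other hand, the first exit from $\bar B_{32r}(X_{j_0s})$ after $j_0s$ is later than $Ns$. Summing \eqref{tail} over the possible values of $j_0$, we get
\[
\P_x(\mathcal N\ge k)\le\min(1,CNe^{-ck}).
\]
The sum of the right hand side over $k$ is at most $C\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resolvent}]
By conjugation we may take $\eta>0$. Set
\[
\ell=\log\eta,\quad\e=\ell^{-5},\quad\delta=\ell^{-12/5},\quad N=\lceil\ell^{6/5}\rceil,\quad s=1/N,\quad k_1=\lceil3\ell/\gamma\rceil.
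\]
What we need from these choices is that
\begin{align}\label{par}
\e=o(\delta^2),\qquad k_1\delta=o(s),\qquad k_1\log N=o(N).
\end{align}
Here and below, $o(\cdot)$ refers to $\eta\to\infty$, with a universal rate.

Assume by contradiction that $\|w\|=1$ and $\|Lw-i\eta w\|<\e\eta$. We work with $Y_t=X_{t/\eta}$, and all exit times in this proof refer to $Y$. Lemmas \ref{median} and \ref{count} are not affected by this change. Write $\tau_k=\tau(Y_0,2^{-k})$. By H3, uniformly in $x$,
\begin{align}\label{ends}
\P_x(\tau_2\le1)=o(1),\qquad\P_x(\tau_{k_1-5}>\delta)=o(1).
\end{align}

\emph{Step 1. The function $w$ is a clock.}
Start the process at a point $x$ with $w(x)\ne0$. Let $\omega=w(x)/|w(x)|$ and
\[
Z_t=1-\operatorname{Re}\big(\bar\omega e^{-it}w(Y_t)\big).
\]
The process $e^{-it}w(Y_t)$ is a martingale plus the time integral of a quantity of modulus at most $\e$. So $Z_t+\e(1-t)$ is a non negative, right continuous supermartingale on $[0,1]$, with initial value $1-|w(x)|+\e$. Also
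\[
1-|w(Y_t)|\le Z_t,\qquad|w(Y_t)-e^{it}\omega|^2\le2Z_t.
\]

Call a point $x$ \emph{good} if $1-|w(x)|\le4\e$. Fix $x_0$ with $1-|w(x_0)|\le\e$. By Markov's inequality,
\begin{align}\label{good}
\P_{x_0}(Y_t\text{ is good})\ge1/2\quad\text{for }0\le t\le1.
\end{align}

In the next two steps $x$ is a fixed good point, $\omega=w(x)/|w(x)|$ and $\phi=|w-\omega|$. By the maximal inequality for supermartingales, the event
\[
\mathcal C=\big\{|\phi(Y_t)-2\sin(t/2)|\le\delta\text{ for all }t\in[0,1]\big\}
\]
satisfies $\P_x(\mathcal C)\ge1-10\e/\delta^2=1-o(1)$. On $\mathcal C$ we have
\begin{align}\label{clock}
t/2-\delta\le\phi(Y_t)\le t+\delta,\qquad\phi(Y_t)\le\phi(Y_{t'})+2\delta\qquad(0\le t\le t'\le1).
\end{align}

\emph{Step 2. The medians are small at the scales that are crossed before time one.}
For $k\ge7$, let $m_k$ and $A_k^\pm$ be given by Lemma \ref{median} for $\phi$, $x$ and $r=2^{-k}$. Let $k_*$ be the smallest $k\ge7$ such that
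\begin{align}\label{kstar}
\P_x(\tau_{k-5}>1)\le q^2/2.
\end{align}
By \eqref{ends}, $8\le k_*\le k_1$ for $\eta$ large. Inequality \eqref{kstar} holds for all $k\ge k_*$.

With probability at least $q$ the process visits $A_{k_1}^+$ before $\tau_{k_1-5}$. By \eqref{ends}, some path in $\mathcal C$ does so before time $\delta$. Hence $m_{k_1}\le2\delta$.

Let $k_*\le k<k_1$. The set $A_k^+$ is contained in the ball of admissible starting points for the radius $2^{-k-1}$. So we can use Lemma \ref{median} twice. With probability at least $q^2$ the process visits $A_k^+$ and afterwards $A_{k+1}^-$, all before $\tau_{k-5}$. By \eqref{kstar}, some path in $\mathcal C$ does this before time one. Then \eqref{clock} gives $m_k\le m_{k+1}+2\delta$. Adding these inequalities and using \eqref{par},
\begin{align}\label{small}
m_k\le2k_1\delta<s/2-\delta\quad\text{for }k_*\le k\le k_1.
\end{align}

\emph{Step 3. From a good point the process gets trapped with a fixed probability.}
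Let $E_k=\{\tau_{k+1}\le s,\ \tau_{k-5}>1\}$. This is the event of Lemma \ref{count} for $r=2^{-k}$. We claim that
\begin{align}\label{trap}
\sum_{k=7}^{k_1}\P_x(E_k)\ge q^3/5.
\end{align}
Suppose first that $\P_x(\tau_{k_*}>s)\le q^2/4$. Since \eqref{kstar} fails for $k_*-1$,
\[
\P_x(E_{k_*-1})\ge\P_x(\tau_{k_*-6}>1)-\P_x(\tau_{k_*}>s)\ge q^2/4,
\]
and \eqref{trap} holds.

Otherwise, consider the disjoint events $G_k=\{\tau_{k+1}\le s<\tau_k\}$ for $k_*\le k<k_1$. By \eqref{ends}, their probabilities add up to at least $q^2/4-o(1)$. On $G_k$ we have $|Y_s-x|\le2^{-k}$. By the Markov property and Lemma \ref{median}, there is an event $G_k'\subset G_k$ with $\P_x(G_k')\ge q\P_x(G_k)$ on which the process visits $A_k^-$ at some time in $[s,\tau_{k-5})$. By \eqref{clock} and \eqref{small}, a path in $\mathcal C$ cannot be in $A_k^-$ at any time of $[s,1]$. Therefore $G_k'\cap\mathcal C\subset E_k$. As the events $G_k'$ are disjoint,
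\[
\sum_k\P_x(E_k)\ge q\sum_k\P_x(G_k)-\P_x(\mathcal C^c)\ge q^3/4-o(1).
\]
This proves \eqref{trap}.

\emph{Step 4. Conclusion.}
We combine \eqref{good}, \eqref{trap} and Lemma \ref{count}:
\[
\frac{q^3}{10}N\le\sum_{k=7}^{k_1}\sum_{j=0}^{N-1}\E_{x_0}\big[\P_{Y_{js}}(E_k)\big]\le Ck_1\log N.
\]
This contradicts \eqref{par} when $\eta$ is larger than a universal constant.
\end{proof}

\section{H\"older Regularity}\label{Ho}

\subsection{General processes.}
We pass from the resolvent to the semigroup by the usual contour argument for differentiable semigroups, see \cite[Section 2.4]{P}.

\begin{proof}[Proof of Theorem \ref{general}]
Let $\psi(\eta)=(1+|\eta|)\log^{-5}(e+|\eta|)$. The operator $R_{1+i\eta}$ has norm at most one on $BUC$, and Theorem \ref{resolvent} improves this to $C_1/\psi(\eta)$ for all real $\eta$. By a Neumann series, the resolvent at $\xi+i\eta$ exists and has norm at most $2C_1/\psi(\eta)$ whenever $1-\psi(\eta)/(2C_1)\le\xi\le1$. Let $\Gamma$ be the left boundary of this region.

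On the domain of $L$, which is dense, $P_t$ is given by the Laplace inversion formula along $\operatorname{Re}\mu=1$. We can move this line to $\Gamma$, because the horizontal segments at height $\eta$ contribute at most $Ce^t/(t\psi(\eta))$. Thus
\[
P_t=\frac1{2\pi i}\int_\Gamma e^{\mu t}(\mu-L)^{-1}d\mu.
\]
The integral converges in norm and can be differentiated in $t>0$. So $P_t$ maps $BUC$ into the domain of $L$ and, for $t\le1$,
\begin{align*}
\|LP_t\|&\le C\int_0^\infty e^{-ct\psi(\eta)}\log^5(e+\eta)d\eta\\
&\le C+C\int_0^\infty e^{-cty}\log^{10}(e+y)dy\le Ct^{-1}\log^{10}(e/t).
\end{align*}
Since $\|LP_t\|$ is non increasing in $t$, we get \eqref{time} for $g\in BUC$. Writing $P_tg=R_1(1-L)P_tg$ and using \eqref{reshol}, we get \eqref{space}. Both inequalities bound the total variation of a difference of transition probabilities, so they extend to bounded Borel $g$.

For (ii), normalize so that $\|u\|+F\le1$. By \eqref{dynkin} and H3,
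\begin{align}\label{local}
|u(t,x)-P_s[u(t-s,\cdot)](x)|\le s+2\P_x(\tau(x,1/4)\le s)\le Cs^\gamma.
\end{align}
Take $(t,x)$ and $(t+h,z)$ in $Q_{1/2}$ with $h\ge0$. Put $d=h+|x-z|$ and $s=d^{\gamma/8}$. We may assume $0<s\le1/4$. Let $g=u(t-s,\cdot)$. By \eqref{local}, the two values of $u$ are within $Cs^\gamma$ of $P_sg(x)$ and $P_{s+h}g(z)$ respectively. Part (i) then gives
\[
|u(t+h,z)-u(t,x)|\le C(s^\gamma+s^{-2}d^{\gamma/2})\le Cd^{\gamma^2/8}.\qedhere
\]
\end{proof}

\subsection{Operators of variable order.}
We do not need a process associated to the rough operator, because we can approximate it. Call an operator \emph{regular} if it is a finite sum
\[
\tilde L=\sum_i\theta_i(x)L_i,\qquad L_i\in\cL,\quad\theta_i\in C_b^\infty(\R^n),\quad\theta_i\ge0,\quad\sum_i\theta_i=1,
\]
in which one term is a positive constant times the Laplacian. Then $\cM^-\le\tilde L\le\cM^+$.

We use two classical facts, only in a qualitative way. First, the second order part of $\tilde L$ is smooth and uniformly elliptic, and its L\'evy measure is continuous in $x$. So its martingale problem is well posed and defines a Markov process \cite{St}. Second, if $V,f\in C_b^\infty$ and $\inf V>0$, then $Vv-\tilde Lv=f$ has a solution in $C_b^{2,1/2}(\R^n)$. This follows from the Schauder estimates, the maximum principle and the method of continuity. Indeed, each $L_i$ of order less than two satisfies $\|L_iv\|_{C^{1/2}}\le\e\|v\|_{C^{2,1/2}}+C_\e\|v\|$ for every $\e>0$.

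\begin{lemma}\label{verify}
The process of a regular operator satisfies H1, H2 and H3, with $\gamma,C_0,p$ depending only on $n,\s_0,\lambda,\Lambda$.
\end{lemma}

\begin{proof}
Fix $x$ and $r\le1/4$, and let $\tau=\tau(x,r)$. We use \eqref{scal} and optional stopping several times.

Let $\Phi$ be the barrier of Lemma \ref{barrier} for $\e=1/4$. The function $\Psi(z)=\Phi\big(\frac{z-x}{4r}+\frac{e_1}2\big)$ satisfies $\tilde L\Psi\ge cr^{-\s_0}$ in $\bar B_r(x)$. Hence $\E_z\tau\le Cr^{\s_0}$. The function $\Phi_r=\Phi((\cdot-x)/r)$ equals one at $x$, vanishes at $X_\tau$ and satisfies $|\tilde L\Phi_r|\le Cr^{-2}$. Hence $\P_x(\tau\le t)\le Ctr^{-2}$. This proves H3.

Now take the barrier for a general $\e$. Then $\tilde L\Phi_r\ge0$ outside $B_{\e r}(x)$. So the probability in H2 is at least $\Phi_r(z)\ge(3/4)^\nu$.

For H1 it suffices to consider $g\in C_b^\infty$ with $|g|\le1$. Let $V\in C_b^\infty$ be non negative and vanish exactly on $\bar B_r(x)$. Put $V_k=kV+1/k$ and solve $V_kv_k-\tilde Lv_k=V_kg$. By the Feynman--Kac formula,
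\[
v_k(z)=\E_z\int_0^\infty g(X_t)V_k(X_t)\exp\Big(-\int_0^tV_k(X_s)ds\Big)dt.
\]
By right continuity, $\int_\tau^{\tau+h}V(X_t)dt>0$ for every $h>0$. So the probability measure in $t$ that appears in this formula concentrates on $[\tau,\tau+h]$ as $k\to\infty$. It follows that $|v_k|\le1$ and $v_k(z)\to\E_zg(X_\tau)$. In $B_r(x)$ we have $|\tilde Lv_k|\le2/k$. We apply Theorem \ref{elliptic} to $v_k(x+r\,\cdot)$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be as in (i) and let $\e>0$. For fixed $x$, the function $(t,z)\mapsto(L_xu(t,\cdot))(z)$ is continuous in $Q_1$. So each $x\in\bar B_{3/4}$ has a neighborhood where $|u_t-L_xu|\le F+\e$ for all $t\in[-3/4,0]$. This is where we use that $L_x$ does not depend on $t$.

Cover $\bar B_{3/4}$ by finitely many of these neighborhoods, and use any operator of $\cL$ on $\R^n\sm\bar B_{3/4}$. Glue the operators with a smooth partition of unity, and take a convex combination with $\lambda\Delta$, giving the latter a small weight. We get a regular operator with
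\[
|u_t-\tilde Lu|\le F+2\e\quad\text{in }[-3/4,0]\times\bar B_{3/4}.
\]
Dynkin's formula gives \eqref{dynkin} with $F+2\e$. To justify it, mollify $u$ outside $B_{7/8}$ and pass to the limit by dominated convergence. Now (i) follows from Lemma \ref{verify} and Theorem \ref{general}, letting $\e\to0$.

For (ii), fix $x$ and $0<t<t+h\le1$. Make the same approximation in $[t/2,1]\times\bar B_R(x)$. We have $\sup_{L'\in\cL}\|L'[\Phi(\cdot/R)]\|\to0$ as $R\to\infty$. Hence $\P_x(\tau(x,R)\le1)\to0$, uniformly over regular operators. With $g=u(t/2,\cdot)$, we get as in \eqref{local}
\[
|u(t+h,x)-u(t,x)|\le\|P_{t/2+h}g-P_{t/2}g\|+4\e+4\|u\|\P_x(\tau(x,R)\le1).
\]
Use \eqref{time}, and let $\e\to0$, $R\to\infty$ and finally $h\to0$.
\end{proof}

\subsection{Second order equations with a weight.}

\begin{proof}[Proof of Corollary \ref{weight}]
Using a cut-off function equal to one in $B_{7/8}$, we extend $m$ by $1$ and $(a_{ij})$ by $\lambda I$. The integral bounds persist on every unit ball. Let $X$ be the diffusion generated by $m^{-1}a_{ij}\partial_{ij}$. Its exit distributions do not depend on $m$. So H1 is the elliptic Krylov--Safonov estimate, and H2 follows from Lemma \ref{barrier}. The classical ABP estimate gives $\E_z\tau(x,r)\le Cr\|m\|_{L^n(B_r(x))}\le Cr$.

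For the other half of H3, let $v(z)=\E_ze^{-\tau(x,r)/t}$. Then $0\le v\le1$ and $a_{ij}\partial_{ij}v=mv/t\ge0$ in $B_r(x)$. We use the one sided $W^{2,\mu}$ estimate \cite[Lemma 7.8]{CC}. For $M\ge1$ it gives $D^2v\le Mr^{-2}I$ in $B_{cr}(x)$, outside a set of measure $CM^{-\mu}r^n$. Also $m\ge1/M$ outside a set of measure $CM^{-\e}$. At the remaining points $v\le CtM^2r^{-2}$. By the local maximum principle \cite[Theorem 4.8]{CC}, $v(x)$ is at most a constant times the average of $v$ over $B_{cr}(x)$. Therefore
\[
\P_x(\tau(x,r)\le t)\le e\,v(x)\le C\big(M^{-\mu}+M^{-\e}r^{-n}+tM^2r^{-2}\big).
\]
The choice $M=t^{-1/3}$ proves H3. The paths are continuous, so the values of $u$ outside $B_1$ play no role in \eqref{dynkin}. We conclude by Theorem \ref{general}.
\end{proof}

\begin{remark}
Some power of the logarithm is necessary in Theorem \ref{resolvent}. Let $n=3$ and $L=m^{-1}\Delta$, where $m^{-1}=A|x|^2$ for $2A^{-1/2}\le|x|\le A^{-1/4}$, $m=1$ outside $B_{2A^{-1/4}}$ and $1\le m^{-1}\le2A^{1/2}$. By the previous proof, H1, H2 and H3 hold uniformly as $A\to\infty$. On radial functions in the annulus, $L=A(\partial_y^2+\partial_y)$, where $y=\log|x|$ ranges over an interval of length $\ell\sim\frac14\log A$. Let $w$ be $e^{iy/\sqrt\ell}$ times a cut-off adapted to this interval, and let $\eta=A/\sqrt\ell$. Then $\|w\|=1$ and $\|Lw-i\eta w\|\le C\eta/\sqrt{\log\eta}$.
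\end{remark}

\section{Orders that Depend on Time}\label{CE}

The first example is a peak that narrows without losing its height. The order is low at the top, so the maximum hardly moves. It is high on the flanks, which are drained quickly. We write down the function first and then solve for the order.

\begin{proof}[Proof of Theorem \ref{counter} (i)]
Fix $J=[\s_1,\s_2]\subset(\kappa-\e,\kappa+\e)\cap(0,\min(2,n))$ with $\s_1<\kappa<\s_2$ and $\s_2-\s_1\le1/4$. Let $0<a\le\min(\s_1/2,2-\kappa)$ be a small number to be chosen. For small $t<0$ put
\begin{gather*}
\rho=|t|^{1/\kappa},\qquad R=(|x|^2+\rho^2)^{1/2},\qquad\ell_0=\log(1/\rho),\qquad\ell=\log(1/R),\\
\zeta=\rho/R=e^{\ell-\ell_0}\in(0,1].
\end{gather*}
Let $\chi$ be smooth and non decreasing, equal to zero on $(-\infty,1]$ and to one on $[2,\infty)$. Define
\begin{align}\label{defu}
u=\chi(\ell)\Big[\Big(1+\frac1{\ell_0}\Big)G-\frac1\ell+\frac{\zeta^\kappa}{\ell^3}\Big],\qquad G=\zeta^a\chi(\ell_0^3\zeta^a).
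\end{align}
This function is bounded, smooth and compactly supported in $x$. As $t\to0^-$ we have $u(t,0)=1+\ell_0^{-3}\to1$, and $u(t,x)\to-1/\log(1/|x|)$ for small $x\ne0$. We check the equation where $\ell$ is large, which is the case in $\bar Q_r\cap\{t<0\}$ for $r$ small.

\emph{Step 1. The fractional Laplacians.}
Let $H(\s)=R^\s(-\Delta)^{\s/2}u(t,x)$ and $B=a\zeta^a+\ell^{-2}$. We claim that, for $a$ small and $\ell$ large,
\begin{align}\label{Hb}
cB\le H(\s)\le CB,\qquad|H'(\s)|\le CB\qquad(\s\in J).
\end{align}
In this step the constants do not depend on $a$. For fixed $t$ write $u=U(\ell)$, where $U$ is defined on $(-\infty,\ell_0]$. The function $G$ differs from $\zeta^a$ only where $\zeta^a\le2\ell_0^{-3}$. Thus $G-\zeta^a$ and its first two derivatives in $\ell$ are $O(\ell_0^{-3})$. For $\ell$ large this gives $B/2\le U'(\ell)\le2B$, and for every $\ell\le\ell_0$ it gives $|U''(\ell)|\le2a^2\zeta^a+C(1+|\ell|)^{-3}$. Consequently, if $\ell$ is large and $\ell+\vartheta\le\ell_0$,
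\begin{align}\label{second}
|U''(\ell+\vartheta)|\le C(a+1/\ell)B\,e^{a|\vartheta|}(1+|\vartheta|)^3.
\end{align}

At the point $x+Ry$ the value of $\ell$ becomes $\ell-h(y)$, where
\[
h(y)=\tfrac12\log(1+2\xi\cdot y+|y|^2),\qquad\xi=x/R\in B_1.
\]
We have $h(y)=\xi\cdot y+O(|y|^2)$ near the origin, and $\log|y+\xi|\le h(y)\le\log(1+|y|)$ everywhere. Since $a\le\s_1/2<1$, the integral of
\[
h^2e^{a|h|}(1+|h|)^3\big(1+\big|\log|y|\big|\big)|y|^{-n-\s}
\]
is bounded uniformly in $\xi$, $a$ and $\s\in J$. By Taylor's formula and \eqref{second},
\[
H(\s)=c_{n,\s}\,P.V.\!\int\frac{U(\ell)-U(\ell-h(y))}{|y|^{n+\s}}dy=U'(\ell)A(\s)+O\big((a+1/\ell)B\big).
\]
Here $A(\s)=c_{n,\s}\,P.V.\int h(y)|y|^{-n-\s}dy=R^\s(-\Delta)^{\s/2}\ell$. The same bounds show that $|A|+|A'|\le C$ and $|H'|\le CB$.

It remains to see that $A\ge c$. The logarithmic potential of the uniform measure on $S^n$ is constant on $S^n$. After stereographic projection this reads
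\[
\ell(x)=\text{const}+c_n\int\log\frac1{|x-\rho y|}\,\frac{dy}{(1+|y|^2)^n},\qquad c_n>0.
\]
For $0<\s<n$, the distribution $(-\Delta)^{\s/2}\log(1/|x|)$ is a positive multiple of $|x|^{-\s}$. Keeping only $|y|\le1$ in the resulting integral, we get $(-\Delta)^{\s/2}\ell\ge cR^{-\s}$. This proves \eqref{Hb}, and we now fix $a$.

\emph{Step 2. The time derivative.}
We claim that for $\ell$ large,
\begin{align}\label{tb}
c\ell^{-4}\le-R^\kappa u_t\le C\ell^{6/a}.
\end{align}
Let $D=\rho\,\partial_\rho=-\kappa|t|\partial_t$. Then $D\ell_0=-1$, $D\ell=-\zeta^2$ and $D\zeta=\zeta(1-\zeta^2)$. Since $|t|=\zeta^\kappa R^\kappa$, we must compare $Du$ with $\zeta^\kappa$. From \eqref{defu},
\[
Du=\frac G{\ell_0^2}+\Big(1+\frac1{\ell_0}\Big)DG-\frac{\zeta^2}{\ell^2}+\zeta^\kappa\Big(\frac{\kappa(1-\zeta^2)}{\ell^3}+\frac{3\zeta^2}{\ell^4}\Big).
\]
The last term lies between $c\zeta^\kappa\ell^{-4}$ and $C\zeta^\kappa$. Where $\chi'(\ell_0^3\zeta^a)\ne0$, the number $\zeta$ is small and $D\log(\ell_0^3\zeta^a)=a(1-\zeta^2)-3/\ell_0>0$. Hence $0\le DG\le C$.

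We now absorb the negative term. If $\zeta^a\ge2\ell_0^{-3}$, then $G=\zeta^a$. In this case $G/\ell_0^2\ge\zeta^2/\ell^2$, because
\[
(\ell_0/\ell)^2\le e^{2(\ell_0-\ell)/\ell}\le\zeta^{a-2}.
\]
If $\zeta^a<2\ell_0^{-3}$, then $\zeta^{2-\kappa}\le\zeta^a\le2\ell^{-3}$, and so $\zeta^2/\ell^2\le2\zeta^\kappa\ell^{-5}$. The lower bound in \eqref{tb} follows.

The first two terms of $Du$ are bounded, and they vanish unless $\zeta\ge\ell_0^{-3/a}$. In that range $\ell_0\le2\ell$, so $1\le C\zeta^\kappa\ell^{6/a}$. This gives the upper bound.

\emph{Step 3. The order.}
Equation \eqref{model} at $(t,x)$ is equivalent to
\begin{align}\label{solve}
(\s-\kappa)\ell+\log H(\s)=\log(-R^\kappa u_t).
\end{align}
By \eqref{Hb} and \eqref{tb}, both logarithms are $O(\log\ell)$, and the derivative of the left hand side in $\s$ is $\ell+O(1)$. So for $\ell$ large there is exactly one solution $\s(t,x)$ in $J$. It is interior to $J$ and satisfies
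\begin{align}\label{mod}
|\s(t,x)-\kappa|\le C\frac{\log\ell}{\ell}.
\end{align}
By the implicit function theorem $\s$ is smooth for $t<0$.

Near a point $(0,x)$ with $x\ne0$ we have $u=-1/\ell+|t|R^{-\kappa}\ell^{-3}$. Since $2/\kappa>1$, both $u_t$ and the space derivatives of $u$ are continuous there up to $t=0$. By dominated convergence, so are all the terms of \eqref{solve}, and therefore so is its solution. Finally, \eqref{mod} gives the continuity at the origin, with $\s(0,0)=\kappa$.
\end{proof}

For the second part we add a small stationary function that oscillates at a high frequency $N$. A change of size $1/\log N$ in the order then has an effect of size one on the equation.

\begin{proof}[Proof of Theorem \ref{counter} (ii)]
Let $u$ and $J$ be as above. Choose $x_j\to0$ and $t_j\in(-r/2,0)$ such that $u(t_j,0)-u(t_j,x_j)\ge3/4$. Fix $j$ and let $Q=[t_j-r/2,t_j]\times\bar B_{r/2}$. Constants may now depend on $j$. The function
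\[
\Theta(t,x,\s)=-u_t(t,x)-(-\Delta)^{\s/2}u(t,x)
\]
is smooth on $Q\times(0,2)$. By Step 3 and compactness, there is $c_0>0$ such that $\Theta\ge2c_0$ for $\s$ near $\s_1$ and $\Theta\le-2c_0$ for $\s$ near $\s_2$. It suffices to find a smooth function $v(x)$ and an order $\s(t,x)$, with $\|v\|$ and $\|\partial_t\s\|$ as small as we wish, such that
\begin{align}\label{corr}
(-\Delta)^{\s/2}v(x)=\Theta(t,x,\s)\quad\text{in }Q.
\end{align}
We can then take $u_j(t,x)=u(t+t_j,x)+v(x)$.

On $\R/2\pi\mathbb Z$, with normalized measure, consider the distribution $k_\delta(y)=\sum_{l\ne0}|l|^\delta e^{ily}$. It is an integrable function when $\delta<0$. The classical expansion of the polylogarithm gives, for $|\delta|\le1/2$ and $0<|y|\le\pi$,
\begin{align}\label{poly}
-k_\delta(y)=2\Gamma(1+\delta)\sin(\pi\delta/2)|y|^{-1-\delta}+\beta(\delta,y),
\end{align}
where $\beta$ is smooth on $[-\frac12,\frac12]\times[-\pi,\pi]$ and $\beta(0,y)=1$.

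Let $d=\s_2-\s_1$ and $h=N^{-d/(1-d)}$, with $N$ large. Let $\psi\ge0$ be smooth, supported in $[-1,1]$ and of integral $2\pi$. Let $\psi_h$ be the periodization of $h^{-1}\psi(y/h)$. Writing $y=Nx\cdot e_1$, we define
\[
v(x)=c_0N^{-\s_2}(k_{-\s_2}*\psi_h)(y),\quad\text{so that}\quad(-\Delta)^{\s/2}v=c_0N^{\s-\s_2}(k_{\s-\s_2}*\psi_h)(y).
\]
By \eqref{poly}, $\|k_{-d}*\psi_h\|\le Ch^{d-1}=CN^d$. Since $k_{-\s_2}=k_{-\s_1}*k_{-d}$, we get $\|v\|\le CN^{-\s_1}$.

Suppose that $\operatorname{dist}(y,2\pi\mathbb Z)>h$. We look for $\s=\s_2+\delta$ with $\delta\ge0$ small. By \eqref{poly}, $W(\delta)=-(k_\delta*\psi_h)(y)$ satisfies $W(0)=1$, $W\ge1/2$ and $W'\ge-CW$. Equation \eqref{corr} becomes
\[
\delta\log N+\log W(\delta)=\log(|\Theta|/c_0).
\]
The left hand side vanishes at $\delta=0$ and has derivative at least $\log N-C$. The right hand side is positive and bounded in $C^1$. So there is a unique small solution, and it satisfies $\delta+|\partial_t\delta|\le C/\log N$.

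Suppose now that $\operatorname{dist}(y,2\pi\mathbb Z)\le h$. We look for $\s$ near $\s_1$, so that $\delta=\s-\s_2$ is near $-d$. The singular part of $k_\delta$ is then positive. Hence $(k_\delta*\psi_h)(y)=h^{-1-\delta}W(\delta)$, with $\log W$ bounded in $C^1$ uniformly for $N$ large. By the choice of $h$, equation \eqref{corr} becomes
\[
(\s-\s_1)\log(N/h)+\log W(\s-\s_2)=\log(\Theta/c_0).
\]
It has a unique solution near $\s_1$, and $|\s-\s_1|+|\partial_t\s|\le C/\log N$.

Which case occurs depends only on $x$. The resulting order is Borel, takes values in the required interval for $N$ large, and satisfies $|\partial_t\s|\le C/\log N$. We finish by choosing $N$ large enough in terms of $j$.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BBCK}
M. T. Barlow, R. F. Bass, Z.-Q. Chen, M. Kassmann. {\em Non-local Dirichlet forms and symmetric jump processes.} Trans. Amer. Math. Soc. 361 (2009), 1963--1999.

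\bibitem{BK}
R. F. Bass, M. Kassmann. {\em H\"older continuity of harmonic functions with respect to operators of variable order.} Comm. Partial Differential Equations 30 (2005), 1249--1259.

\bibitem{CC}
L. Caffarelli, X. Cabr\'e. {\em Fully nonlinear elliptic equations.} Amer. Math. Soc. Colloquium Publications 43, 1995.

\bibitem{CS}
L. Caffarelli, L. Silvestre. {\em Regularity theory for fully nonlinear integro-differential equations.} Comm. Pure Appl. Math. 62 (2009), 597--638.

\bibitem{CD1}
H. Chang Lara, G. D\'avila. {\em Regularity for solutions of nonlocal, nonsymmetric equations.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 833--859.

\bibitem{CD2}
H. Chang Lara, G. D\'avila. {\em Regularity for solutions of non local parabolic equations.} Calc. Var. Partial Differential Equations 49 (2014), 139--172.

\bibitem{CD3}
H. Chang Lara, G. D\'avila. {\em H\"older estimates for non-local parabolic equations with critical drift.} J. Differential Equations 260 (2016), 4237--4284.

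\bibitem{CCW}
X. Chen, Z.-Q. Chen, J. Wang. {\em Heat kernel for non-local operators with variable order.} Stochastic Process. Appl. 130 (2020), 3574--3647.

\bibitem{CKW}
Z.-Q. Chen, T. Kumagai, J. Wang. {\em Stability of parabolic Harnack inequalities for symmetric non-local Dirichlet forms.} J. Eur. Math. Soc. 22 (2020), 3747--3803.

\bibitem{CFP}
S. Cho, J. Fang, T. Phan. {\em Harnack inequality for singular or degenerate parabolic equations in non-divergence form.} Preprint, 2024.

\bibitem{GT}
A. Grigor'yan, A. Telcs. {\em Harnack inequalities and sub-Gaussian estimates for random walks.} Math. Ann. 324 (2002), 521--556.

\bibitem{HS}
W. Hebisch, L. Saloff-Coste. {\em On the relation between elliptic and parabolic Harnack inequalities.} Ann. Inst. Fourier 51 (2001), 1437--1481.

\bibitem{IS}
C. Imbert, L. Silvestre. {\em Estimates on elliptic equations that hold only where the gradient is large.} J. Eur. Math. Soc. 18 (2016), 1321--1338.

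\bibitem{KSS}
M. Kim, L. Schleef, R. W. Schwab. {\em Partial H\"older regularity for fully nonlinear nonlocal parabolic equations with integrable kernels.} arXiv:2601.15096.

\bibitem{Ko}
V. Kolokoltsov. {\em Symmetric stable laws and stable-like jump-diffusions.} Proc. London Math. Soc. 80 (2000), 725--768.

\bibitem{KS}
N. V. Krylov, M. V. Safonov. {\em A property of the solutions of parabolic equations with measurable coefficients.} Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{W}
Nonlocal Equations Wiki. {\em Open problems.} \url{https://web.ma.utexas.edu/mediawiki/index.php/Open_problems}

\bibitem{P}
A. Pazy. {\em Semigroups of linear operators and applications to partial differential equations.} Springer, 1983.

\bibitem{Sa}
O. Savin. {\em Small perturbation solutions for elliptic equations.} Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{SS}
R. W. Schwab, L. Silvestre. {\em Regularity for parabolic integro-differential equations with very irregular kernels.} Anal. PDE 9 (2016), 727--772.

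\bibitem{S}
L. Silvestre. {\em H\"older estimates for solutions of integro-differential equations like the fractional Laplace.} Indiana Univ. Math. J. 55 (2006), 1155--1174.

\bibitem{St}
D. W. Stroock. {\em Diffusion processes associated with L\'evy generators.} Z. Wahrscheinlichkeitstheorie verw. Gebiete 32 (1975), 209--244.

\bibitem{Su}
W. Sun. {\em Hunt's hypothesis for subordinators between two powers and for independent sums.} arXiv:2612.04954.

\end{thebibliography}
\end{document}
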